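\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbf R}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\rnk}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\newtheorem{maincor}[mainthm]{\sc Corollary}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\title{A Schur theorem for eigenvalues of large multiplicity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

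\begin{abstract}
A Riemannian manifold $M$ is \textit{$m$-almost isotropic} if at each point $x$ there is a number $\kappa_x$ such that the Jacobi operators of all unit vectors $v\in T_xM$ satisfy $\rnk(\mathcal J_v-\kappa_x\Id)\leq m$. Schur's theorem concerns $m=0$, and Schmidt, Shankar and Spatzier treated K\"ahler metrics with $m=1$.

We prove a Schur theorem for every $m$, with no K\"ahler hypothesis and no condition on the remaining eigenvalues. If $M$ is complete and its dimension exceeds an explicit polynomial in $m$, then $\kappa$ is constant. If $\kappa>0$, then $M$ is covered by a round sphere or by a complex or quaternionic projective space. If $\kappa<0$ and $M$ is closed, then $M$ is a real, complex or quaternionic hyperbolic manifold. In particular, the spherical rank rigidity conjecture holds for $d$-manifolds of rank at least $d+1-\sqrt{d/3}$.
\end{abstract}

\maketitle

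\section{Introduction}

Let $M$ be a smooth connected Riemannian manifold of dimension $d$, with curvature tensor $R(X,Y)Z=[\nabla_X,\nabla_Y]Z-\nabla_{[X,Y]}Z$. Each unit vector $v$ has a \textit{Jacobi operator} $\mathcal J_v=R(\cdot,v)v$, a symmetric endomorphism of $v^\perp$. How much must be known about the spectra of these operators in order to recognize a rank one symmetric space?

Schur's theorem is the oldest answer: if $d\geq3$ and the Jacobi operators at each point have a single common eigenvalue, then the curvature is constant. A second answer concerns \textit{Osserman manifolds}, in which the whole spectrum of $\mathcal J_v$ is independent of $v$. After work of Chi \cite{chi}, Nikolayevsky \cite{ni} proved that an Osserman manifold of dimension $d\neq8,16$ is flat or locally rank one symmetric.

In a projective or hyperbolic space of high dimension, one eigenvalue accounts for all but at most three dimensions of $v^\perp$. This suggests prescribing only an eigenvalue of large multiplicity and leaving the others free.

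\medskip
\noindent\textbf{Definition.} The manifold $M$ is \textit{$m$-almost isotropic} if there is a function $\kappa:M\to\R$ such that $\rnk(\mathcal J_v-\kappa(x)\Id_{v^\perp})\leq m$ for all $x\in M$ and all unit vectors $v\in T_xM$.
\medskip

For $m=1$ these are the almost isotropic manifolds of Schmidt, Shankar and Spatzier \cite{sss2}. They determined the curvature tensors that occur, and used them to characterize $\mathbf{CP}^n$ and $\mathbf{CH}^n$ among K\"ahler manifolds. They also pointed out that without the K\"ahler hypothesis there are many other examples, for instance in dimension three. Our main theorem shows that rigidity returns in high dimensions, and does so for every $m$.

\begin{mainthm}\label{main}
Let $m\geq1$, and let $M$ be a complete connected $m$-almost isotropic manifold of dimension $d>3m(m+3)$. Then $\kappa$ is constant, and the following hold.
\begin{enumerate}
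\item If $\kappa>0$, then the universal cover of $M$ is $\mathbf S^d$, $\mathbf{CP}^{d/2}$ or $\mathbf{HP}^{d/4}$, with the symmetric metric of least sectional curvature $\kappa$.
\item If $\kappa<0$, $d>36m^4$, and $M$ has finite volume and bounded curvature, then the universal cover of $M$ is $\mathbf{RH}^d$, $\mathbf{CH}^{d/2}$ or $\mathbf{HH}^{d/4}$, with the symmetric metric of greatest sectional curvature $\kappa$.
\end{enumerate}
\end{mainthm}

Unlike the theorems of Schur and Nikolayevsky, this result is not local. By O'Neill's formula \cite{on}, the regular part of the quotient of a unit sphere by an isometric circle action is $1$-almost isotropic with $\kappa=1$, and it is usually not locally symmetric. For any closed surface $\Sigma$, the warped product $\mathbf{RH}^{d-2}\times_{\cosh r}\Sigma$, with $r$ the distance to a point, is complete, has bounded curvature, and is $1$-almost isotropic with $\kappa=-1$. So finite volume is needed in (2). Products of $\Sigma$ with flat tori show that there is no such rigidity for $\kappa=0$. The Berger $3$-spheres show that some bound on $d$ is necessary, but we do not expect ours to be sharp.

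Theorem \ref{main} applies to rank rigidity. Say that $M$ has \textit{spherical} ($\epsilon=1$) or \textit{hyperbolic} ($\epsilon=-1$) \textit{rank at least $k$} if every unit speed geodesic $\gamma$ carries $k$ independent parallel normal fields $E$ with $\mathcal J_{\dot\gamma}E=\epsilon E$. When $\sec\geq\epsilon$ or $\sec\leq\epsilon$, this equation is equivalent to $\sec(\dot\gamma,E)=\epsilon$.

\begin{maincor}\label{rank}
A complete connected $d$-manifold is locally rank one symmetric in each of the following cases.
\begin{enumerate}
\item Its spherical rank is at least $d-1-m$, where $m\geq1$ and $d>3m(m+3)$.
\item It is closed and its hyperbolic rank is at least $d-1-m$, where $m\geq1$ and $d>36m^4$.
\end{enumerate}
\end{maincor}

No curvature inequality is assumed here. For closed manifolds with $\sec\leq\epsilon$, positive rank is known to imply local symmetry \cite{ham,ssw}. It is conjectured in \cite{sss1} that the same holds for $\sec\geq1$. That paper treats rank at least $d-2$, in odd dimensions, on spheres with $d\neq6$, for K\"ahler metrics, and under the Raki\'c duality principle. Corollary \ref{rank} proves the conjecture for rank at least $d+1-\sqrt{d/3}$, a range that contains the quaternionic projective spaces of high dimension. We do not settle it for small rank. For hyperbolic rank see \cite{con,cns}, and for curvature free results in dimension three see \cite{lin}.

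For $\kappa>0$, the central step is to identify the curvature tensor. Write $R(a,b,y,z)=\ip{R(a,b)y}{z}$, and let $R_1$ be the curvature tensor of constant curvature one. For a two-form $\omega$ with values in a Euclidean space $V$, put
\begin{equation}\label{Romega}
R_\omega(a,b,y,z)=-2\ip{\omega(a,b)}{\omega(y,z)}-\ip{\omega(a,y)}{\omega(b,z)}+\ip{\omega(b,y)}{\omega(a,z)}.
\end{equation}
This is an algebraic curvature tensor with $R_\omega(a,b,b,a)=3|\omega(a,b)|^2$. The \textit{components} of $\omega$ are the real forms $\xi\circ\omega$ with $0\neq\xi\in V^*$.

\begin{mainthm}\label{tensor}
In the setting of Theorem \ref{main}, suppose that $\kappa=1$ and that $\rnk(\mathcal J_v-\Id)=m$ for some unit vector $v\in T_xM$. Then $R=R_1+R_\omega$ at $x$, where $\dim V=m$ and every component of $\omega$ has rank greater than $6m$. The form $\omega$ is unique up to an isometry of $V$.
\end{mainthm}

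This is the curvature tensor of the base of a Riemannian submersion from a unit sphere. We finish by constructing that sphere as the holonomy bundle of a connection on $\R\oplus TM\oplus V$.

Several earlier ideas enter the proof. For $m=1$, the formula $R=\kappa R_1\pm R_\omega$ is \cite[Theorem C]{sss2}. Producing skew forms by polynomial division and then applying the second Bianchi identity is the strategy of \cite{ni}; see also \cite{tv}. Section \ref{special} extends the splitting tensor equation for $\kappa$-nullity foliations \cite{ro,fe,gg} to a setting in which there need be no nullity, and the use of finite volume in Section \ref{negative} is modeled on the same theory. Section \ref{sphere} is an analogue for submersions of Allendoerfer's theorem that the Gauss equation implies the Codazzi and Ricci equations when the type number is large \cite{al}. It should also be compared with the homogeneity theorem of Gromoll and Grove \cite{grgr}.

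Section \ref{kernels} proves that $\kappa$ is constant. Section \ref{special} finds geodesics along which part of the curvature tensor can be computed explicitly. Sections \ref{algebra} and \ref{sphere} treat $\kappa>0$, and Section \ref{negative} treats $\kappa<0$. Theorem \ref{main} is proved in Section \ref{proof}.

\section{Kernels of Jacobi operators.}\label{kernels}

From now on $M$ is as in the first sentence of Theorem \ref{main}. Put
$$Q=R-\kappa R_1,\qquad K_v(y,z)=Q(y,v,v,z),\qquad E_v=\ker K_v\subset T_xM.$$
The subspace $E_v$ contains $v$ and has codimension at most $m$. The form $K_v$ descends to a nondegenerate form on $T_xM/E_v$. We write $[y]$ for the class of $y$ in this quotient.

Since $\kappa$ is the $(m+1)$st smallest eigenvalue of $\mathcal J_v$, it is locally Lipschitz. Call $v\neq0$ \textit{regular} if the rank of $K$ is constant near $v$ in $TM$. Regular vectors form an open dense set. Near a regular vector, $\kappa$ is an eigenvalue of constant multiplicity, so $\kappa$, $Q$ and $E$ are smooth.

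Let $v$ be regular and $w\in E_v$. Move the base point with velocity $Y$, and move $v$ and $w$ with covariant velocities $Z$ and $W$. The derivative of the covector $K_v(w,\cdot)$ is
$$(\nabla_YQ)(w,v,v,\cdot)+Q(w,Z,v,\cdot)+Q(w,v,Z,\cdot)+K_v(W,\cdot).$$
For any $Y$ and $Z$, some choice of $W$ keeps $w$ in $E_v$ and makes this vanish. Hence there are linear maps $B_w,C_w:T_xM\to T_xM/E_v$, depending linearly on $w$, with
\begin{equation}\label{BC}
\begin{aligned}
K_v(B_wy,z)&=-Q(w,y,v,z)-Q(w,v,y,z),\\
K_v(C_wy,z)&=-(\nabla_yQ)(w,v,v,z).
\end{aligned}
\end{equation}
In this notation the derivative of $K_v(w,\cdot)$ is
\begin{equation}\label{variation}
K_v([W]-C_wY-B_wZ,\ \cdot\ ).
\end{equation}

\begin{lemma}\label{identities}
Let $v$ be regular and $w\in E_v$. Then
\begin{enumerate}
\item $v\in E_w$ and $B_wv=B_ww=0$;
\item $3Q(w,y,v,z)=-2K_v(B_wy,z)-K_v(y,B_wz)$;
\item $K_w(y,z)=K_v(B_wy,B_wz)$.
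\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(1).} Taking $z=w$ in \eqref{BC} gives $0=-2K_w(v,y)$. Now take $y=v$ and $y=w$ in \eqref{BC}.

\textit{(2).} By the first Bianchi identity, $Q(w,v,y,z)=Q(w,y,v,z)-Q(w,z,v,y)$. So $-K_v(B_wy,z)=2Q(w,y,v,z)-Q(w,z,v,y)$. Exchange $y$ and $z$, and solve the two equations.

\textit{(3).} Let $v_t=v+ty$, and choose $w_t\in E_{v_t}$ smoothly with $w_0=w$. Then $[\dot w_0]=B_wy$, and
$$t^2K_w(y,y)=K_{v_t}(w,w)=K_{v_t}(w-w_t,w-w_t)=t^2K_v(B_wy,B_wy)+O(t^3).\qedhere$$
\end{proof}

\begin{proposition}\label{schur}
The function $\kappa$ is constant.
\end{proposition}

\begin{proof}
Let $v_1$ be regular. As $d-2m\geq3$, there are $v_2\in E_{v_1}$ and $v_3\in E_{v_1}\cap E_{v_2}$ such that $v_1,v_2,v_3$ are independent. Both subspaces contain $v_1$, so $v_2$ and $v_3$ may be taken close to $v_1$, and hence regular. By Lemma \ref{identities}, $v_i\in E_{v_j}$ for all $i,j$. By \eqref{BC}, $(\nabla_yQ)(v_i,v_j,v_j,v_k)=0$. Thus $\nabla_yR=d\kappa(y)R_1$ on $\spn(v_1,v_2,v_3)$, and the second Bianchi identity shows that $d\kappa$ vanishes on this span. In particular $d\kappa(v_1)=0$. So $\kappa$ is locally constant on a dense open subset of $M$.

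Next take any curve with initial velocity $y$, a parallel unit field $v$ along it, and any limit $\lambda$ of difference quotients of $\kappa$ at time zero. In a parallel frame, the difference quotients of $\mathcal J_v-\kappa\Id$ have rank at most $2m$. Therefore so does $(\nabla_yR)(\cdot,v)v-\lambda\Id$ on $v^\perp$. On the dense open set $\lambda=0$, so by continuity $(\nabla_yR)(\cdot,v)v$ has rank at most $2m$ everywhere. Hence $\lambda\Id$ always has rank at most $4m<d-1$, and $\lambda=0$.
\end{proof}

Consequently $\nabla Q=\nabla R$ satisfies the second Bianchi identity.

\begin{lemma}\label{key}
If $v$ is regular and $w\in E_v$, then $K_v(C_ww,z)=K_v(C_wv,B_wz)$ for all $z$.
\end{lemma}

\begin{proof}
The second Bianchi identity reads
$$(\nabla_wQ)(v,z,w,v)+(\nabla_vQ)(z,w,w,v)+(\nabla_zQ)(w,v,w,v)=0.$$
By \eqref{BC}, the first term is $-K_v(C_ww,z)$ and the third is zero. Along the geodesic with velocity $v$, keep $z$ parallel and keep $w$ in $E_v$, so that its derivative $W$ satisfies $[W]=C_wv$. Differentiating the identity $Q(z,w,w,v)=0$ gives
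$$(\nabla_vQ)(z,w,w,v)=-Q(w,v,z,W)-Q(w,z,v,W)=K_v(B_wz,W).\qedhere$$
\end{proof}

\begin{convention}\label{conv}
If $Q=0$, then $M$ has constant curvature. Otherwise, our hypotheses persist when $m$ is lowered to the maximum of $\rnk K_v$ over $TM$. We assume that $m\geq1$ is this maximum, and we let $\mathcal O\subset M$ be the nonempty open set over which it is attained. Vectors of rank $m$ are regular, and they are dense in $T_xM$ for each $x\in\mathcal O$.
\end{convention}

\section{Special geodesics.}\label{special}

The kernels $E_v$ need not be parallel along geodesics. In this section we impose a bounded number of linear conditions on $w\in E_v$ and show that they persist along the geodesic with velocity $w$.

Consider the bundle of tuples $\sigma=(v,w,e_1,\dots,e_m)$ of tangent vectors with a common base point. On it define a matrix valued function and an $\R^m$-valued function by
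$$q=\big(K_v(e_i,e_j)\big),\qquad f=\big(K_v(w,e_i)\big).$$
Let $\mathcal G$ be the open set where $q$ is invertible, and put $P=q^{-1}$. On $\mathcal G$ the vector $v$ is regular, and the basis $[e_1],\dots,[e_m]$ identifies $T_xM/E_v$ with $\R^m$. Thus $f=q[w]$ vanishes exactly when $w\in E_v$. In that case we write $B=B_w$ and $C=C_w$.

Let $X$ and $H$ be the horizontal lifts of $v$ and $w$. Their flows parallel translate $\sigma$ along the geodesics with velocities $v$ and $w$. Let $\partial_j$ be the vertical field generating $v\mapsto v+te_j$. It commutes with $H$.

Parentheses will denote the ideal of $C^\infty(\mathcal G)$ generated by the entries of the functions listed. The substitution $w\mapsto w-\sum(Pf)_ie_i$ moves $\sigma$ into $\{f=0\}$. So, by Hadamard's lemma, each smooth function vanishing on $\{f=0\}$ lies in $(f)$. On $\{f=0\}$, formula \eqref{variation} gives
$$Xf=-qCv,\qquad Hf=-qCw,\qquad \partial_jf=-qBe_j.$$
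Lemma \ref{key} therefore yields an identity on all of $\mathcal G$,
\begin{equation}\label{Hf}
Hf=\beta\,Xf+af,
\end{equation}
where $a$ is a smooth matrix and $\beta$ is the matrix with rows $-(\partial_jf)^TP$.

\begin{definition}
A tuple $\sigma\in\mathcal G$ is \textit{special} if $f$, $Xf$, $X^2f$, and all $\partial_jf$ and $\partial_jXf$ vanish at $\sigma$. The set of special tuples is denoted by $\mathcal S$.
\end{definition}

For fixed $v,e_1,\dots,e_m$, these are $2m^2+3m$ homogeneous linear conditions on $w$. A special tuple has $w\in E_v$, $Be_j=0$ and $Cv=Cw=0$.

\begin{lemma}\label{invariant}
An integral curve of $H$ in $\mathcal G$ that meets $\mathcal S$ is contained in $\mathcal S$.
\end{lemma}

\begin{proof}
Let $U=[H,X]$. Up to sign, $U$ is the vertical field that moves each member $z$ of the tuple with velocity $R(v,w)z$. We first show that
\begin{equation}\label{U}
Uf\in(f),\qquad UXf\in(f,Xf).
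\end{equation}
On $\{f=0\}$ we have $Q(v,w)v=Q(v,w)w=0$. There $U$ moves $v$ and $w$ within $\spn(v,w)\subset E_v\cap\ker B$, so $Uf=0$ by \eqref{variation}. This proves the first claim.

For the second, write $UXf=XUf+[U,X]f$. The first term lies in $(f,Xf)$. Up to signs, $[U,X]$ is the sum of the horizontal lift of $R(v,w)v$ and the vertical field with velocities $(\nabla_vQ)(v,w)z$. Modulo $(f)$, the horizontal part is a combination of $X$ and $H$, so it maps $f$ into $(f,Xf)$ by \eqref{Hf}. In the vertical part, the velocities of $v$ and $w$ are the covariant $X$-derivatives of $Q(v,w)v$ and $Q(v,w)w$, so their entries lie in $(f,Xf)$. The velocities of the $e_i$ contribute terms $K_v(w,\cdot)\in(f)$. This proves \eqref{U}.

Now $HXf=XHf+Uf$, so for some smooth matrices $a_0,a_1$,
\begin{equation}\label{HXf}
HXf=\beta\,X^2f+a_1Xf+a_0f.
\end{equation}
Likewise $HX^2f=XHXf+UXf$ equals $\beta X^3f$ modulo $(f,Xf,X^2f)$. Let $\mathcal I$ be the ideal generated by all the functions defining $\mathcal S$. It contains the entries of $\beta$. Applying $\partial_j$ to \eqref{Hf} and \eqref{HXf} shows that $H\partial_jf$ and $H\partial_jXf$ lie in $\mathcal I$. Thus $H$ maps each generator of $\mathcal I$ into $\mathcal I$. Along an integral curve the generators therefore solve a homogeneous linear differential equation, and the lemma follows.
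\end{proof}

For a special tuple, let $c$ be the $m\times m$ matrix with columns $Ce_j$, and let $\Gamma=\frac13BB^T\geq0$. Primes denote covariant derivatives with respect to the time $s$ of the flow of $H$.

\begin{proposition}\label{ode}
The flow of $H$ preserves $\mathcal S$ for all time. Along an orbit in $\mathcal S$ with $|w|=1$,
$$B'=-cB,\qquad P'=2cP=2Pc^T,\qquad P''=-2\kappa P+2(\Gamma+cPc^T),\qquad P'''=-4\kappa P'.$$
\end{proposition}

\begin{proof}
Since $\mathcal S$ is invariant under scaling $w$, we may assume $|w|=1$. We work on the maximal interval about $s=0$ on which the orbit lies in $\mathcal G$, and hence in $\mathcal S$.

For $e,\bar e\in\spn(e_1,\dots,e_m)$, put $\alpha(e,\bar e)=(\nabla_vQ)(w,e,v,\bar e)$. The conditions $\partial_jXf=0$ say that
$$(\nabla_eQ)(w,v,v,\bar e)+\alpha(e,\bar e)+(\nabla_vQ)(w,v,e,\bar e)=0.$$
By the first Bianchi identity, this means $K_v(Ce,\bar e)=2\alpha(e,\bar e)-\alpha(\bar e,e)$. By the second,
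$$q'(e,\bar e)=(\nabla_wQ)(e,v,v,\bar e)=-K_v(Ce,\bar e)-\alpha(e,\bar e)=-3\alpha(e,\bar e)+\alpha(\bar e,e).$$
As $q'$ is symmetric, so is $\alpha$. Hence $q'=-2qc$, and $P'=2cP=2Pc^T$.

Next consider a variation of the orbit through arbitrary orbits of $H$. The base point varies by a Jacobi field $Y$, the vector $w$ by $Y'$, and the vector $v$ by a field $Z$ with $Z'=R(w,Y)v$. Every such pair $(Y,Z)$ occurs. By \eqref{variation}, $f$ varies by $q\eta$, where
$$\eta=[Y']-CY-BZ.$$
Since $\beta$, $Xf$ and $f$ all vanish on the orbit, linearizing \eqref{Hf} gives $(q\eta)'=aq\eta$. Thus $\eta'+k\eta=0$ for a matrix $k(s)$ that does not depend on the variation. Taking $Y=0$ and $Z$ parallel gives $B'=-kB$.

Let $e$ be a constant combination of the $e_i$, and let $e^\perp=e-\ip ew w$. Then $[e^\perp]=[e]$, $Ce^\perp=Ce$ and $Be^\perp=0$. By Lemma \ref{identities}(3), $e^\perp\in E_w$. So $Y=\varphi e^\perp$ is a Jacobi field whenever $\varphi''=-\kappa\varphi$. By Lemma \ref{identities}(2), $Q(w,e)v=-\frac13B^Tq[e]$. As $B$ annihilates $w$ and $e^\perp$, it follows that $BZ'=-\varphi\Gamma q[e]$. The equation $\eta'+k\eta=0$ becomes
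$$\varphi'(k-c)[e]+\varphi(-\kappa\Id-c'-kc+\Gamma q)[e]=0.$$
The values of $\varphi$ and $\varphi'$ at a given time are arbitrary. Hence $k=c$, and
$$c'=-\kappa\Id-c^2+\Gamma q,\qquad \Gamma'=-c\Gamma-\Gamma c^T.$$
Differentiating $P'=2cP$ now gives the formula for $P''$. The same equations give $(\Gamma+cPc^T)'=-\kappa P'$, whence $P'''=-4\kappa P'$.

The last equation is linear, so $P$ extends continuously to $\R$. By completeness, so does $q$. The identity $Pq=\Id$ would persist at a finite endpoint of our interval. The interval is therefore $\R$.
\end{proof}

\section{The curvature tensor when $\kappa$ is positive.}\label{algebra}

Theorem \ref{tensor} is proved in this section. Here and in Section \ref{sphere}, $\kappa=1$. By Lemma \ref{identities}(1), the map $(w,y)\mapsto B_wy$ is skew symmetric on $E_v\times E_v$.

\begin{lemma}\label{positive}
If $\rnk K_v=m$, then $K_v$ is positive definite on $T_xM/E_v$, and every component of $(w,y)\mapsto B_wy$ has rank greater than $6m$ on $E_v\times E_v$.
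\end{lemma}

\begin{proof}
Choose $e_1,\dots,e_m$ spanning a complement of $E_v$. The vectors $w$ for which the tuple is special and $c=0$ form a subspace $F\subset E_v$, with $\dim F\geq d-3m^2-3m>6m$. For a unit vector $w\in F$, Proposition \ref{ode} gives
$$P(s)=\cos^2s\;P(0)+\sin^2s\;\Gamma(0).$$
This matrix is invertible for all $s$, so its signature is constant. At $s=\pi/2$ it is positive semidefinite. Hence $P(0)$ and $\Gamma(0)$ are positive definite, and $B_w$ is onto. Since $B_we_j=0$, it maps $E_v$ onto $T_xM/E_v$. Thus $F$ meets the kernel of each component trivially.
\end{proof}

The next two lemmas are algebraic. Let $E\subset T$ be real vector spaces and let $\dim V=m$. Let $\omega:E\times T\to V$ be bilinear. Assume that its restriction to $E\times E$ is skew symmetric and has all components of rank greater than $6m$.

\begin{definition}
A triple $(a_1,a_2,a_3)\in E\times E\times T$ is \textit{flat} if $\omega(a_i,a_j)=0$ for $i<j$. It is \textit{free} if $z\mapsto(\omega(z,a_1),\omega(z,a_2),\omega(z,a_3))$ maps $E$ onto $V^3$.
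\end{definition}

\begin{lemma}\label{onto}
Let $F$ be a subspace of $E$.
\begin{enumerate}
\item If $F$ has codimension at most $3m$, then $\omega(F,F)$ spans $V$.
\item If $F$ has codimension at most $2m$, then $\omega(F,a)=V$ for some $a\in F$.
\item There exists a free flat triple.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction to a subspace of codimension $j$ lowers the rank of a form by at most $2j$. This proves (1). In (2), all components have rank at least $m$ on $F$. Their kernels form an $(m-1)$-parameter family of subspaces of codimension at least $m$, so they do not cover $F$. Choose $a$ outside their union. For (3), apply (2) to $F_1=E$, $F_2$ and $F_3$ in turn. Here $a_i\in F_i$ is the vector obtained, and $F_{i+1}=F_i\cap\ker\omega(\cdot,a_i)$.
\end{proof}

\begin{lemma}\label{ideal}
A real polynomial on $E\times E\times T$ that vanishes on all free flat triples lies in the ideal generated by the $3m$ coordinates of the $\omega(a_i,a_j)$, $i<j$.
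\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the complex affine scheme defined by these $3m$ quadrics. Their differentials are dependent at a point exactly when it lies in the kernel of a quadratic form $\sum_{i<j}\xi_{ij}\omega(a_i,a_j)$, with $\xi_{ij}\in V^*\otimes\mathbf C$ not all zero. If $\xi_{ij}\neq0$, this form has rank at least twice that of $\xi_{ij}\omega$ on $E\times E$. That number bounds the ranks of the real and imaginary parts of $\xi_{ij}\omega$, so it is at least $6m+1$. The union of the kernels therefore has codimension at least $(6m+1)-(3m-1)=3m+2$.

Thus $\mathcal Z$ is a complete intersection that is nonsingular in codimension one. Such a scheme is normal \cite[II.8.23]{har}. It is a cone, hence connected, and so it is reduced and irreducible. A free flat triple is a real point at which the differentials are independent. The nearby real points of $\mathcal Z$ are free and form a real manifold of dimension $\dim_{\mathbf C}\mathcal Z$, so they are Zariski dense. The polynomial therefore lies in the complex ideal. Now take real parts.
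\end{proof}

\noindent\textit{Proof of Theorem \ref{tensor}.}
Let $T=T_xM$ and $E=E_v$. Give $V=T/E$ the inner product $\frac13K_v$, and put $\omega(w,y)=B_wy$. By Lemma \ref{positive}, the two preceding lemmas apply. By Lemma \ref{identities}(3),
$$K_y(w,w)=3|\omega(w,y)|^2\qquad(w\in E,\ y\in T).$$
The set of $y$ with $\omega(E,y)=V$ is open and dense. For such $y$, the restriction of $K_y$ to $E\times E$ has rank $m$. Since $\rnk K_y\leq m$, it follows that $T=E+E_y$, and that $\omega(w,y)=0$ implies $w\in E_y$.

Fix $z\in T$. The polynomial $K_{a_3}(a_2,z)$ vanishes on free flat triples. Apply Lemma \ref{ideal}, set $a_1=0$, and compare degrees. This gives
\begin{equation}\label{extend}
K_y(w,z)=3\ip{\omega(w,y)}{\tilde\omega(z,y)},
\end{equation}
where $\tilde\omega(z,y)\in V$ is linear in $y$. Equation \eqref{extend} determines $\tilde\omega$. Hence $\tilde\omega$ is also linear in $z$, and it extends $\omega$. For $y$ as above, $\tilde\omega(\cdot,y)$ vanishes on $E_y$. As $T=E+E_y$, we obtain $K_y(z,z)=3|\tilde\omega(z,y)|^2$ for all $z$. By continuity this holds for all $y$. Taking $z=y$ shows that $\tilde\omega$ is skew symmetric. The tensors $Q$ and $R_{\tilde\omega}$ have the same sectional curvatures, so they are equal.

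Suppose that also $Q=R_{\hat\omega}$, with $\hat\omega$ valued in a Euclidean space of dimension $m$. Then $|\hat\omega(y,z)|=|\tilde\omega(y,z)|$ for all $y,z$. Lemma \ref{ideal} with $E=T$ gives $\hat\omega=L\tilde\omega$ for a linear map $L$. Since $\tilde\omega$ takes every value in $V$, the map $L$ is unique and is an isometry.\qed

\medskip
Near any point of $\mathcal O$, we may choose $v$ to depend smoothly on $x$. The unique solution of the linear equations \eqref{extend} is then smooth. By the uniqueness statement, these local data define a Euclidean vector bundle $V\to\mathcal O$ of rank $m$ and a smooth $V$-valued two-form $\omega$ with $Q=R_\omega$.

\section{A connection with small holonomy.}\label{sphere}

In this section Lemmas \ref{onto} and \ref{ideal} are used with $E=T=T_xM$. The first lemma recovers one of O'Neill's equations \cite{on} without a total space.

\begin{lemma}\label{codazzi}
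There are a metric connection on $V$ and a one-form $S$ with values in $\operatorname{End}V$ such that
$$(\nabla_a\omega)(y,z)=-S_a\omega(y,z)+S_y\omega(z,a)+S_z\omega(a,y).$$
\end{lemma}

\begin{proof}
Start with any metric connection on $V$. We use \eqref{Romega} to expand the identity
\begin{equation}\label{bianchi}
(\nabla_aQ)(b,u,y,z)+(\nabla_bQ)(u,a,y,z)+(\nabla_uQ)(a,b,y,z)=0.
\end{equation}
First let $(a,y,z)$ be flat, and let $b,u$ lie in the common kernel of $\omega(a,\cdot)$, $\omega(y,\cdot)$ and $\omega(z,\cdot)$. Only the term $-2\ip{\omega(b,u)}{(\nabla_a\omega)(y,z)}$ survives. By Lemma \ref{onto}(1), $(\nabla_a\omega)(y,z)=0$. Apply Lemma \ref{ideal}, take the trilinear part, and skew symmetrize in $y,z$. For all $a,y,z$ we get
$$(\nabla_a\omega)(y,z)=L_a\omega(y,z)+S_y\omega(z,a)+S_z\omega(a,y),$$
where $L$ and $S$ are one-forms with values in $\operatorname{End}V$. They are unique: fix one argument, let the other two range over the kernel of its contraction with $\omega$, and use Lemma \ref{onto}(1). Hence they are smooth. With $N=L+S$,
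\begin{equation}\label{Theta}
\Theta(a,b)y:=(\nabla_a\omega)(b,y)-(\nabla_b\omega)(a,y)=N_a\omega(b,y)-N_b\omega(a,y)+2S_y\omega(a,b).
\end{equation}

Now let $(a,b,u)$ be free and flat. Then \eqref{bianchi} says that the cyclic sum over $a,b,u$ of
$$\ip{\Theta(a,b)y}{\omega(u,z)}-\ip{\Theta(a,b)z}{\omega(u,y)}$$
vanishes. Given $\xi,\zeta\in V$, choose $y,z$ with $\omega(b,y)=\xi$ and $\omega(u,z)=\zeta$, and with the other four pairings of $y,z$ with $a,b,u$ equal to zero. The sum becomes $\ip{N_a\xi}{\zeta}+\ip{N_a\zeta}{\xi}$. This linear function of $a$ vanishes on free flat triples, so it is zero by Lemma \ref{ideal}. Thus $\nabla-N$ is again a metric connection, and for this connection $L=-S$.
\end{proof}

We use this connection from now on, so that $N=0$ in \eqref{Theta}.

\begin{lemma}\label{all}
$\mathcal O=M$.
\end{lemma}

\begin{proof}
Let $x\in\mathcal O$ and $w\in T_xM$. By Lemma \ref{onto}(2), there are $v,e_1,\dots,e_m$ in $\ker\omega(w,\cdot)$ such that the $\omega(e_i,v)$ form a basis of $V$. The tuple $(v,w,e_1,\dots,e_m)$ then lies in $\mathcal G$.

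Lemma \ref{codazzi} gives $(\nabla_v\omega)(v,w)=-2S_v\omega(v,w)$. So the condition $\omega(v,w)=0$, which implies $f=0$, is preserved by the local flow of $X$. This applies equally to $v+te_j$, and therefore the tuple is special. By Proposition \ref{ode}, the whole geodesic with velocity $w$ lies in $\mathcal O$. By completeness, such geodesics cover $M$.
\end{proof}

Let $\mathcal E=\R\mathbf 1\oplus TM\oplus V$, an orthogonal sum with $|\mathbf 1|=1$. Write $\omega_a=\omega(a,\cdot)$. Define a metric connection $D$ on $\mathcal E$ by
$$D_a\mathbf 1=a,\qquad D_ay=\nabla_ay-\ip ay\mathbf 1+\omega(a,y),\qquad D_a\xi=\nabla_a\xi-\omega_a^*\xi$$
for sections $y$ of $TM$ and $\xi$ of $V$.

\begin{proposition}\label{holonomy}
At each point $x$, evaluation on $\mathbf 1$ maps the holonomy algebra of $D$ isomorphically onto $V_x$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the curvature of $D$. Direct computation gives $\Omega(a,b)\mathbf 1=2\omega(a,b)$ and
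\begin{align*}
\Omega(a,b)y&=Q(a,b)y-\omega_a^*\omega(b,y)+\omega_b^*\omega(a,y)+\Theta(a,b)y\\
&=-2\omega_y^*\omega(a,b)+2S_y\omega(a,b),
\end{align*}
where the second line uses \eqref{Romega} and \eqref{Theta}. So $\Omega(a,b)$ annihilates $\R\mathbf 1\oplus TM$ when $\omega(a,b)=0$.

Let $\omega^1,\dots,\omega^m$ be the coefficients of $\omega$ in a local frame of $V$. Lemma \ref{codazzi} gives $d^\nabla\omega=S\wedge\omega$, so each $d\omega^i$ lies in the exterior ideal generated by the $\omega^j$. For a vector field $y$, the $\mathcal E$-valued form $\Omega y$ is a combination of the $\omega^i$. Its covariant exterior derivative therefore vanishes on flat triples. By the Bianchi identity for $D$, this derivative is $\Omega\wedge Dy$. Hence, on a flat triple $(a,b,u)$,
$$\Omega(a,b)\omega(u,y)+\Omega(b,u)\omega(a,y)+\Omega(u,a)\omega(b,y)=0.$$
If the triple is free, it follows that $\Omega(a,b)$ annihilates $V$ as well. By Lemma \ref{ideal}, $\Omega=\rho\circ\omega$ for a unique, and hence smooth, bundle map $\rho:V\to\mathfrak{so}(\mathcal E)$. Moreover $\rho(\xi)\mathbf 1=2\xi$, so $\mathfrak g=\rho(V)$ is a subbundle of rank $m$.

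Write $\Omega=\sum\rho_i\omega^i$, where the $\rho_i$ frame $\mathfrak g$. The Bianchi identity gives $\sum D\rho_i\wedge\omega^i=0$ modulo $\mathfrak g$. Evaluate this on $(a,b,u)$ with $b,u\in\ker\omega_a$. By Lemma \ref{onto}(1), $D_a\rho_i\in\mathfrak g$. Thus $\mathfrak g$ is parallel. By the Ambrose--Singer theorem \cite[II.8.1]{kn}, the holonomy algebra is spanned by the parallel translates of the curvature endomorphisms. It therefore equals $\mathfrak g_x$.
\end{proof}

\section{Volume growth when $\kappa$ is negative.}\label{negative}

In this section $\kappa=-1$, $d>36m^4$, and $M$ has finite volume and bounded curvature. Let $\pr:\mathcal S\to TM$ send a tuple to its member $w$. We show that the image of $\pr$ has interior, and then use recurrence.

For $b=(v,e_1,\dots,e_m)$ with $q$ invertible, the vectors $w$ that make the tuple special form a subspace $\mathcal S_b$ of codimension $r\leq5m^2$. On a dense open set of $b$, the number $r$ is locally constant and $\mathcal S$ is a smooth vector bundle. Fix such a $b$, with base point $x$, and let $A=\mathcal S_b^\perp$. Choose a unit vector $w\in\mathcal S_b$ such that the resulting tuple $\sigma_0$ has these properties:
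\begin{enumerate}
\item[(i)] $c=0$;
\item[(ii)] $B(A)=0$;
\item[(iii)] the horizontal lift of every $y\in A$ is tangent to $\mathcal S$ at $\sigma_0$.
\end{enumerate}
Condition (iii) says that the second fundamental form of the subbundle $\mathcal S$, taken in these $r$ directions, annihilates $w$. All the conditions are thus linear in $w$. The choice is possible because $r+m^2+mr+r^2\leq36m^4<d$.

For $\sigma\in\mathcal S$ near $\sigma_0$, let $\gamma$ be the geodesic with velocity $\pr(\sigma)$. Let $\mathcal N_\sigma$ be the space of Jacobi fields $n$ along $\gamma$ such that
\begin{equation}\label{conormal}
\ip n{Y'}-\ip{n'}Y=0
\end{equation}
for every Jacobi field $Y$ arising from a variation of $\sigma$ in $\mathcal S$. This space is the annihilator of the image of $d\pr$. Its members are normal to $\gamma$, since $Y=\gamma'$ and $Y=s\gamma'$ arise from such variations. They are determined by $n(0)$, since $Y(0)$ is arbitrary.

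\begin{lemma}\label{growth}
Let $\sigma\in\mathcal S$ be sufficiently close to $\sigma_0$. If $n_1,\dots,n_t$ is a basis of $\mathcal N_\sigma$ and $t\geq1$, then $|n_1\wedge\dots\wedge n_t|(s)\to\infty$ as $s\to\infty$.
\end{lemma}

\begin{proof}
We may assume $|\pr(\sigma)|=1$. We first find $s_0$ such that $\mathcal J_{\gamma'(s)}\leq0$ for all $s\geq s_0$ and all $\sigma$ near $\sigma_0$. The estimates below are for $s\geq0$ and are uniform in $\sigma$.

By Proposition \ref{ode}, $P=e^{2s}P_++P_0+e^{-2s}P_-$, with coefficients continuous in $\sigma$. The matrix $q$ is bounded because the curvature is. Since $P'=2P+O(1)$ and $P''=4P+O(1)$,
$$\Gamma=\tfrac12P''-P-\tfrac14P'qP'=O(1).$$
So $B$ is bounded. At $\sigma_0$, condition (i) gives $4P_+=P(0)+\Gamma(0)$. Hence $P_+$ is positive definite on a maximal positive subspace of $P(0)$, and it stays so on this fixed subspace for nearby $\sigma$. The signature of $P(s)$ is independent of $s$ and $\sigma$. By the minimax principle, the positive eigenvalues of $P(s)$ are at least a fixed positive multiple of $e^{2s}$ for large $s$. Therefore $K_w=B^TqB\leq O(e^{-2s})$, which provides $s_0$. For every Jacobi field $n$, the function $|n|^2$ is then convex on $[s_0,\infty)$.

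Let $0\neq n\in\mathcal N_{\sigma_0}$ and $y=n(0)\neq0$. Varying $w$ within $\mathcal S_b$ shows that $y\in A$. By (iii) and \eqref{conormal}, $\ip{n'(0)}y=0$. Extend $y$ to a parallel field. By (ii) and $B'=-cB$, we have $By=0$, and so $y\in E_w$, along all of $\gamma$. Thus $\ip ny''=\ip ny$, and $\ip{n(s)}y=|y|^2\cosh s$. In particular $|n|\to\infty$.

By convexity and compactness, there is $s_1\geq s_0$ such that the quadratic form $n\mapsto\ip n{n'}(s_1)$ is positive definite on $\mathcal N_{\sigma_0}$. Limits of members of $\mathcal N_\sigma$ as $\sigma\to\sigma_0$ lie in $\mathcal N_{\sigma_0}$. So this form is also positive definite on $\mathcal N_\sigma$ for nearby $\sigma$. The inequality $|n(s)|^2\geq2(s-s_1)\ip n{n'}(s_1)$ for $s\geq s_1$ completes the proof.
\end{proof}

\begin{lemma}\label{submersion}
There are tuples arbitrarily close to $\sigma_0$ at which $\pr$ is a submersion.
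\end{lemma}

\begin{proof}
Arbitrarily close to $\sigma_0$ there is an open set $\mathcal U\subset\mathcal S$ on which $\pr$ has constant rank. After shrinking $\mathcal U$, its image is an embedded submanifold $\Lambda\subset\{|w|<2\}$ that submerses to $M$. Suppose that $\Lambda$ has codimension $t\geq1$. Let $\Lambda_s$ be its image under the geodesic flow, and put
$$\mu(\Lambda_s)=\int_M\operatorname{vol}_{d-t}(\Lambda_s\cap T_yM)\,dy.$$
By Sard's theorem, almost all of these fibers are submanifolds of dimension $d-t$ or are empty.

Dividing the Liouville density of $TM$ by the wedge product of a basis of conormal covectors gives a density on $\Lambda_s$. By the coarea formula, $d\mu$ is this density multiplied by the norm of the wedge product of their vertical parts. The geodesic flow preserves the Liouville density. It carries the covector in \eqref{conormal} to one with vertical part $n(s)$. Hence
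$$\mu(\Lambda_s)=\int_\Lambda\frac{|n_1\wedge\dots\wedge n_t|(s)}{|n_1\wedge\dots\wedge n_t|(0)}\,d\mu,$$
which tends to infinity by Lemma \ref{growth} and Fatou's lemma.

We obtain a contradiction by bounding the volumes of the fibers uniformly. By Crofton's formula, it suffices to bound the number of points in which an affine $t$-plane $\Pi\subset T_yM$ transverse to the fiber meets it. Such a point $w$ is isolated in $\Lambda_s\cap\Pi$. By Proposition \ref{ode}, $\Lambda_s$ is the image under $\pr$ of an open subset of $\mathcal S$. So $w$ belongs to the set
$$W=\{w\in\Pi:\ \pr^{-1}(w)\text{ has nonempty interior in }\pr^{-1}(\Pi)\}.$$
This set is countable, because these interiors are disjoint. In an orthonormal basis of $T_yM$, the set $\pr^{-1}(\Pi)$ is defined by $\det q\neq0$ and by polynomial equations, whose number and degrees are bounded in terms of $d$ and $m$. By the Tarski--Seidenberg theorem, the sets $W$ are members of a single semialgebraic family, parametrized by the coefficients. A countable semialgebraic set is finite, and the finite members of a semialgebraic family have bounded cardinality \cite[Chapter 2]{bcr}. Thus $\mu(\Lambda_s)$ is at most a constant multiple of $\operatorname{vol}(M)$, a contradiction.
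\end{proof}

\begin{proposition}\label{osserman}
Every Jacobi operator of $M$ has eigenvalues $-4$ and $-1$, with multiplicities $m$ and $d-1-m$.
\end{proposition}

\begin{proof}
Consider a special tuple for which $w$ is a unit vector, $\rnk K_w=m$, and $w$ is recurrent under the geodesic flow in both time directions. The $m$th elementary symmetric function of the eigenvalues of $K_w=B^TqB$ is $\det(3q\Gamma)\neq0$. Both $\det q$ and $\det\Gamma$ have logarithmic derivative $-2\tr c$. So this function is a constant multiple of $(\det P)^{-2}$ along the orbit. By recurrence, $|\det P|$ does not tend to infinity in either direction. As $\det P$ is a Laurent polynomial in $e^{2s}$, it is constant. Since $q$ is bounded, $P$ is then bounded, and hence constant. Proposition \ref{ode} gives $c=0$ and $\Gamma=-P$. Therefore $K_w$ has characteristic polynomial
\begin{equation}\label{charpoly}
\lambda^{d-m}(\lambda+3|w|^2)^m.
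\end{equation}
By scaling, the same holds when $w$ is not a unit vector.

By Lemma \ref{submersion}, $\pr(\mathcal S)$ contains open subsets of $TM$ over points arbitrarily close to $x$. By Poincar\'e recurrence and Convention \ref{conv}, the vectors just considered are dense in these subsets. The assertion that $K_w$ has characteristic polynomial \eqref{charpoly} is a polynomial identity in $w$. So it holds on every tangent space meeting one of these subsets, and by continuity on $T_xM$. The possible points $x$ are dense in $\mathcal O$, so it holds over the closure of $\mathcal O$. Since it forces $\rnk K_w=m$ for $w\neq0$, the open set $\mathcal O$ is also closed. Hence $\mathcal O=M$.
\end{proof}

\section{Proof of Theorem \ref{main}.}\label{proof}

\noindent\textit{Proof of Theorem \ref{main}.}
The function $\kappa$ is constant by Proposition \ref{schur}. For (1) and (2), rescale so that $\kappa=\pm1$. Both statements are clear in constant curvature, so we adopt Convention \ref{conv}.

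\textit{(1).} We may assume that $M$ is simply connected. By Lemma \ref{all}, the bundle $\mathcal E$ is defined over all of $M$. Fix $x\in M$, and let $G\subset\mathrm{SO}(\mathcal E_x)$ be the holonomy group of $D$. It is a connected Lie group, of dimension $m$ by Proposition \ref{holonomy}. The parallel translations $\tau:\mathcal E_x\to\mathcal E_y$ along paths starting at $x$ form a connected principal $G$-bundle $\mathcal P\to M$ \cite[II.7.1]{kn}. Define
$$\Phi:\mathcal P\to\mathbf S^{d+m}\subset\mathcal E_x,\qquad\Phi(\tau)=\tau^{-1}\mathbf 1.$$
The differential of $\Phi$ sends the horizontal lift of $a\in T_yM$ to $\tau^{-1}D_a\mathbf 1=\tau^{-1}a$. By Proposition \ref{holonomy}, it sends the vertical space isomorphically onto $\tau^{-1}V_y$. So $\Phi$ is a local diffeomorphism. Since $\Phi(\tau g)=g^{-1}\Phi(\tau)$, the pullback of the round metric is $G$-invariant. It makes $\mathcal P\to M$ a Riemannian submersion.

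This metric is complete. Indeed, a Cauchy sequence projects into a compact subset of $M$, whose preimage consists of the $G$-translates of a compact set. Closed balls of some fixed radius about points of that preimage are compact, so the sequence converges. The local isometry $\Phi$ is therefore a covering of the sphere, and hence an isometry. It follows that $G$ is compact, that it acts freely and orthogonally on $\mathbf S^{d+m}$, and that $M=\mathbf S^{d+m}/G$.

The kernel of a weight of a maximal torus of $G$ fixes a unit vector. By freeness, all weights are injective. So the torus is a circle and all its weights are $\pm1$. Thus $G$ is $\mathrm U(1)$, $\mathrm{Sp}(1)$ or $\mathrm{SO}(3)$. The last is excluded because each of its representations has a zero weight. In the other two cases, $\mathcal E_x$ is a sum of copies of the standard representation on $\mathbf C$ or $\mathbf H$. The action is a Hopf action, and $M$ is $\mathbf{CP}^{d/2}$ or $\mathbf{HP}^{d/4}$ with $1\leq\sec\leq4$.

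\textit{(2).} By Proposition \ref{osserman}, $M$ is an Osserman manifold with eigenvalues $-4$ and $-1$. Since $d>36$, the theorem of Nikolayevsky \cite{ni} stated in the introduction shows that $M$ is locally rank one symmetric. The eigenvalues and the dimension leave only $\mathbf{CH}^{d/2}$ and $\mathbf{HH}^{d/4}$ for its universal cover.\qed

\medskip
\noindent\textit{Proof of Corollary \ref{rank}.}
In both cases the manifold is $m$-almost isotropic with $\kappa=\epsilon$, so Theorem \ref{main} applies.\qed

\end{document}
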